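\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\tU}{\widetilde U}
\newcommand{\tM}{\widetilde M}
\newcommand{\bx}{\overline x}
\newcommand{\tx}{\tilde x}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Selection-mutation models without concavity:\\
optimal error estimates and expansions to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a nonlocal parabolic model for an asexual population subject to selection, competition and mutations of small size $\e$. After a logarithmic transformation, its solution converges to that of a Hamilton--Jacobi equation with constraint. A first-order expansion is known on bounded time intervals, for concave data. We remove the concavity. We prove that the convergence holds at the rate $\e|\log\e|$, and that this rate is optimal. When the maxima of the limit are nondegenerate, we expand the solution and its moments to every order in $\e$, through the initial layer and through the jumps of the dominant trait. Under a nondegeneracy condition at infinity, the expansion is uniform over all positive times. Both conditions hold in the concave case.
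\end{abstract}
\textbf{AMS Class. No:} 35B25, 35C20, 35F21, 35Q92, 92D15.
\tableofcontents

\section{Introduction}

\subsection{Model and main question}
We study, for small $\e>0$, the selection-mutation equation
\begin{equation}\label{model}
\e\p_tn_\e-\e^2\Delta n_\e=n_\e R(x,I_\e(t)),\qquad I_\e(t)=\int_{\R^d}\psi(x)n_\e(t,x)\,dx,
\end{equation}
for $t>0$ and $x\in\R^d$, with $n_\e(0,\cdot)=r\e^{-d/2}e^{u^0/\e}$ and $r>0$. Writing $n_\e=r\e^{-d/2}e^{u_\e/\e}$, we get
\begin{equation}\label{ue}
\p_tu_\e-\e\Delta u_\e=|\nabla u_\e|^2+R(x,I_\e(t)),\qquad u_\e(0,\cdot)=u^0.
\end{equation}
The limit problem, whose unknowns are $u$ and $I$, is
\begin{equation}\label{HJ}
\p_tu=|\nabla u|^2+R(x,I(t)),\qquad \max_xu(t,x)=0,\qquad u(0,\cdot)=u^0.
\end{equation}
Guinet, Mirrahimi and Roquejoffre \cite{GMR} obtained the first correction to this limit, on bounded time intervals, when $R$ and $u^0$ are concave in $x$. We ask what holds without concavity, to higher orders, and for large times.

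\subsection{Motivation and the state of the art}
In \eqref{model}, $n_\e$ is the density of individuals with trait $x$. The Laplacian models mutations, and the growth rate $R$ decreases with the weighted population size $I_\e$. The population concentrates on the maximum points of $u$, the dominant traits. Quantities such as the mean trait and the variance depend on the corrections to $u$, which is the reason to compute these corrections.

The Hamilton--Jacobi approach was introduced in \cite{DJMP} and justified in \cite{PB,BMP}. The concave framework, in which the dominant trait is unique and moves smoothly, is due to \cite{LMP}. Uniqueness for \eqref{HJ} was proved in that framework in \cite{MR}, and in general by Calvez and Lam \cite{CL}. Concavity excludes landscapes with several peaks, and it excludes the jumps of the dominant trait found in \cite{PB}. Without it, convergence has been obtained by compactness and uniqueness, and we know of no rate for general $R$.

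More is known when there is no constraint. Expansions in the region where the limit is regular go back to Fleming \cite{F} and to Fleming and Souganidis \cite{FS}. The optimal global rate $\e|\log\e|$ is due to Chaintron and Daudin \cite{CD} and to Cirant and Goffi \cite{CG}. The difficulty in \eqref{model} is that $I_\e$ is itself unknown, and that changing it by $\eta$ changes the mass by a factor $e^{O(\eta t/\e)}$.

\subsection{Assumptions}
We denote by $C_b^\infty$ the functions that are bounded with all their derivatives.
\begin{itemize}
\item \textbf{(A1) Assumptions on $\psi$.} We have $\psi\in C_b^\infty$ and $\inf\psi>0$.
\item \textbf{(A2) Assumptions on $R$.} The functions $D_x^2R$ and $\p_IR$ belong to $C_b^\infty(\R^d\times[0,A])$ for every $A$. For some positive constants,
\[
\p_IR\le-\kappa,\qquad R(x,0)\le K_0-K_1|x|^2 .
\]
\item \textbf{(A3) Assumptions on $u^0$.} We have $D^2u^0\in C_b^\infty$ and $u^0\le L_0-L_1|x|^2$ with $L_1>0$. The maximum of $u^0$ is $0$. It is attained at a single point $x_0$, with $D^2u^0(x_0)<0$ and $R(x_0,0)>0$.
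\end{itemize}
The initial size $I_\e(0)$ need not be close to equilibrium. We set
\[
\cI(x)=\inf\{I\ge0:R(x,I)\le0\},\qquad I_M=\max\cI .
\]
The expansions require two further conditions, which concern the limit $u$. Let $0<T^*\le\infty$.
\begin{itemize}
\item \textbf{(N) Nondegeneracy.} For $t<T^*$, the function $u(t,\cdot)$ is $C^2$ near each of its maximum points and has a negative definite Hessian there. Moreover $\cI$ takes distinct values at distinct maximum points.
\item \textbf{(U) Nondegeneracy at infinity.} The function $R(\cdot,I_M)$ vanishes at a single point, which we take as the origin. There are $\rho,c_0,T_0>0$ such that, for $t\ge T_0$, $u(t,\cdot)$ is $C^2$ and $D^2u\le-c_0$ on the ball $B_{2\rho}$.
\end{itemize}

\subsection{Notations}
\begin{itemize}
\item The parameter $\e$ is always small, and $\ell=|\log\e|^2$. Constants $C,c>0$ are independent of $\e$. They may depend on the time horizon $T$, except in Section \ref{s:large} and Appendix \ref{s:conc}. We write $O(\e^\infty)$ for a term that is $O(\e^N)$ for every $N$.
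\item Given a function $J(t)\geq0$, we let $u_\e[J]$ solve \eqref{ue} with $J$ in place of $I_\e$. We set $n_\e[J]=r\e^{-d/2}e^{u_\e[J]/\e}$, which solves a linear equation, and $M_\e[J]=\int\psi\,n_\e[J]$. We also set
\begin{equation}\label{var}
u[J](t,x)=\max_{\gamma(t)=x}\Big\{u^0(\gamma(0))+\int_0^t\Big(R(\gamma,J)-\tfrac14|\dot\gamma|^2\Big)ds\Big\}.
\end{equation}
A solution of \eqref{HJ} is a positive, nondecreasing, right-continuous $I$ such that $u=u[I]$ satisfies the constraint. This agrees with the viscosity formulation \cite{CL}.
\item The regular set $\cO$ consists of the points $(t,x)$ such that $u(t,\cdot)$ is $C^2$ near $x$. The section at time $t$ of a set $K$ is $K(t)$.
\item Let $t_0=0$, and let $t_1<t_2<\dots$ be the jump times of $I$. A family $f_\e(t)$ has a \emph{layered expansion} if, for every $N$ and uniformly in $t$,
\begin{equation}\label{layered}
f_\e(t)=\sum_{k=0}^N\e^k\Big(f_k(t)+\sum_j\hat f_{k,j}\Big(\frac{t-t_j}\e\Big)\Big)+O(\e^{N+1}).
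\end{equation}
Here $f_k$ is bounded, and smooth on each $[t_j,t_{j+1}]$ with one-sided values at the ends. Each $\hat f_{k,j}$ is smooth on both half-lines and decays exponentially. It is omitted when $|t-t_j|>\sqrt\e$. All terms are right-continuous and independent of $\e$. For functions of $(t,x)$ we require \eqref{layered} for all $x$-derivatives as well.
\end{itemize}

\subsection{Previous results}
We recall the result of \cite{GMR} in our normalization. It needs only finitely many derivatives of the data. We denote by $x_\e(t)$ and $\bx(t)$ the maximum points of $u_\e(t,\cdot)$ and $u(t,\cdot)$.

\begin{theorem}[\cite{GMR}]\label{t:GMR}
Suppose in addition that $R(\cdot,I)$ and $u^0$ are uniformly concave, that $I_M>I_\e(0)\to\cI(x_0)$, and that $\big(\int\psi R(x,I_\e(0))n_\e(0,x)dx\big)_-=o(\e)$. Then, on bounded time intervals,
\[
I_\e=I+\e I_1+O(\e^2),\qquad x_\e=\bx+\e y+O(\e^2),\qquad u_\e=u+\e v_0+O(\e^2),
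\]
with $I_1$ continuous. The last estimate holds in $L^\infty_tW^{2,\infty}_x$.
\end{theorem}

The first estimate is stated in \cite{GMR} up to $t=0$. In general it must be corrected there by a layer term; see Appendix \ref{s:ex}. We do not use Theorem \ref{t:GMR} below.

\subsection{Main results}
Our first result makes no assumption on the regularity of the limit.

\begin{theorem}\label{t:rate}
Assume (A1)--(A3). Then \eqref{HJ} has a unique solution, and for all $T,L>0$,
\begin{equation}\label{rate}
\sup_{t\le T}\Big|\int_0^t(I_\e-I)\,ds\Big|+\|u_\e-u\|_{L^\infty([0,T]\times B_L)}\le C\e|\log\e| .
\end{equation}
Moreover $\|I_\e-I\|_{L^1(0,T)}\le C(\e|\log\e|)^{1/2}$. In every dimension there are data for which each of the two terms in \eqref{rate} is at least $c\,\e|\log\e|$.
\end{theorem}

So an expansion in powers of $\e$ cannot hold for all data. It does hold under (N).

\begin{theorem}\label{t:exp}
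Assume (A1)--(A3) and (N). The jump times of $I$ do not accumulate in $[0,T^*)$, and they are exactly the times at which $u(t,\cdot)$ has several maximum points. For every $T<T^*$ the following hold on $[0,T]$.
\begin{enumerate}
\item[(i)] $I_\e$ has a layered expansion, with $I_0=I$. So does $\int\varphi\,n_\e\,dx$, for every smooth $\varphi$ of polynomial growth.
\item[(ii)] The set $\cO$ is an open neighborhood of $\{u=0\}$. On each of its compact subsets, $(u_\e-u)/\e$ has a layered expansion, with coefficients $v_k$ and $\hat v_{k,j}$.
\item[(iii)] At times such that $|t-t_j|\ge\e\ell$ for all $j\ge1$, the maximum point $x_\e(t)$ is unique and has a layered expansion.
\end{enumerate}
If $T^*=\infty$ and (U) holds, there are finitely many jumps. Then (i) and (iii) hold uniformly on $[0,\infty)$, and (ii) also holds uniformly on $[T_1,\infty)\times B_{\rho'}$ for some $T_1,\rho'>0$.
\end{theorem}

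\begin{corollary}\label{c:conc}
Assume (A1)--(A3), $D^2_xR\le-c$ and $D^2u^0\le-c$. Then (N) holds with $T^*=\infty$, (U) holds, there is no jump, and $\cO=[0,\infty)\times\R^d$. If also $I_\e(0)\to\cI(x_0)$, then for all $t\ge0$ and $m\ge1$,
\[
\|D^m(u_\e-u-\e v_0)(t)\|_{L^\infty(\R^d)}\le C_m\e^2,\qquad
\|(u_\e-u-\e v_0)(t)\|_{L^\infty(\R^d)}\le C(1+t)\e^2 .
\]
\end{corollary}

Both theorems rest on a stability estimate, Proposition \ref{p:stab}. The idea of estimating the primitive of the difference of two multipliers comes from the uniqueness proof of \cite{CL}. We turn it into a quantitative estimate for the viscous problem by a maximum principle argument. The layers are built by matched expansions, as is classical for differential equations \cite{VBK}. For large times we use a contraction argument, whose small parameter is the selection gradient at the dominant trait.

\begin{remark}
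The mean trait and the central moments are rational functions of the integrals in (i). They are thus known to every order, in integer powers of $\e$. During a jump, the sizes of the competing peaks follow the Lotka--Volterra system \eqref{LV}, and the variance is of order $1$ instead of $\e$.
\end{remark}

\begin{remark}
Neither half of (N) can be dropped (Appendix \ref{s:ex}). Unlike \cite{GMR}, we take $C^\infty$ data. We do not claim that the $L^1$ rate is optimal, nor that (U) is necessary.
\end{remark}

Section 2 collects a priori estimates, and Section 3 proves \eqref{rate}. Section 4 describes the limit under (N). Theorem \ref{t:exp} is proved in Section 5 on bounded intervals and in Section 6 for large times. The appendices contain the proof of Corollary \ref{c:conc} and the examples.

\section{A priori estimates on $u_\e$ and $I_\e$}

Here $J$ takes values in a fixed interval $[0,\overline I]$, and the constants do not depend on $J$. We use the following classical properties of \eqref{var} (see \cite{CS,CL}). Optimal paths exist and stay bounded when $(t,x)$ is bounded. The function $u[J]$ is locally Lipschitz, uniformly in $J$, and solves its equation almost everywhere. It is also clear from \eqref{var} that
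\begin{equation}\label{L1}
|u[J]-u[J']|(t,x)\le C\|J-J'\|_{L^1(0,t)}.
\end{equation}

\begin{lemma}\label{l:bounds}
For $t\le T$,
\begin{equation}\label{quad}
-C(1+|x|^2)\le u_\e[J]\le L_0+K_0t-c|x|^2,\qquad|\nabla u_\e[J]|\le C(1+|x|).
\end{equation}
Moreover $D^2u_\e[J]\ge-C$ uniformly in $t\ge0$. If $R$ and $u^0$ are uniformly concave in $x$, then also $D^2u_\e[J]\le-c$ uniformly in $t\ge0$.
\end{lemma}

\begin{proof}
The functions $L_0+K_0t-c|x|^2$ and $-C(1+t+|x|^2)$ are a supersolution and a subsolution. Let $\beta>0$, and let $dY=-4\beta Yds+\sqrt{2\e}\,dB$ with $Y_0=x$. The Feynman--Kac and Girsanov formulas give
\[
e^{(u_\e[J](t,x)+\beta|x|^2)/\e}=e^{-2d\beta t}\,\mathbb E\exp\frac1\e\Big(u^0(Y_t)+\beta|Y_t|^2+\int_0^t\big[R(Y_s,J(t-s))+4\beta^2|Y_s|^2\big]ds\Big).
\]
The process $Y$ is affine in $(x,B)$. For large $\beta$ the exponent is convex in $x$, so $u_\e[J]+\beta|x|^2$ is convex by H\"older's inequality. In the concave case and for small $\beta$, the exponent is concave in $(x,B)$. Marginals of log-concave functions are log-concave \cite{P}, so discretizing time shows that $u_\e[J]+\beta|x|^2$ is concave. The gradient bound follows from semiconvexity and the quadratic bounds.
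\end{proof}

In particular, there is $L=L(T)$ such that
\begin{equation}\label{tail}
\int_{|x|>L}\psi\,n_\e[J]\,dx\le e^{-2/\e}\qquad\text{for }t\le T.
\end{equation}
The next estimate is of the type introduced by Agmon \cite{A} and Davies \cite{D}.

\begin{lemma}\label{l:agmon}
Let $\phi$ be bounded and Lipschitz on $[0,T]\times\R^d$, with $\p_t\phi\ge|\nabla\phi|^2+R(x,J)-\e\omega(t)$ a.e.\ and $\omega\ge0$. Let $n$ have Gaussian decay and solve $\e\p_tn-\e^2\Delta n-R(x,J)n=f$. Then
\[
\|ne^{-\phi/\e}(t)\|_{L^2}\le e^{\int_0^t\omega}\Big(\|ne^{-\phi/\e}(0)\|_{L^2}+\frac1\e\int_0^t\|fe^{-\phi/\e}\|_{L^2}\,ds\Big).
\]
\end{lemma}

\begin{proof}
For $\zeta=ne^{-\phi/\e}$, an integration by parts gives
\[
\frac\e2\frac d{dt}\int\zeta^2=-\e^2\int|\nabla\zeta|^2+\int\big(|\nabla\phi|^2+R-\p_t\phi\big)\zeta^2+\int fe^{-\phi/\e}\zeta .
\]
We conclude by Gr\"onwall's lemma.
\end{proof}

This gives a short proof, in our setting, of the rate of \cite{CD,CG} for a prescribed multiplier.

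\begin{lemma}\label{l:visc}
On $[0,T]\times B_L$ we have $-C\e\le u_\e[J]-u[J]\le C\e|\log\e|$.
\end{lemma}

\begin{proof}
Since $\Delta u_\e[J]\ge-C$, every path satisfies $\frac d{ds}u_\e[J](s,\gamma)\ge R(\gamma,J)-\frac14|\dot\gamma|^2-C\e$. This gives the lower bound, on all of $\R^d$. Hence $u[J]$ obeys the upper bound in \eqref{quad}.

The function $\phi=\max(u[J],K_0t-A)$ is therefore bounded and Lipschitz. For large $A$ it equals $u[J]$ on $B_{L+1}$. Lemma \ref{l:agmon} applies to $n=e^{u_\e[J]/\e}$ with $\omega=0$ and $f=0$. It gives $\int_{B_{L+1}}e^{2(u_\e[J]-u[J])/\e}dx\le C$. As $u_\e[J]-u[J]$ is uniformly Lipschitz in $x$ there, integration over a ball of radius $\e$ gives the upper bound.
\end{proof}

We turn to $I_\e$, adapting the $BV$ estimate of \cite{PB,BMP} to our initial data. Problem \eqref{model} has a unique global solution, by the usual fixed point argument and the upper bound below. Let $\langle\cdot\rangle$ be the mean under the probability density $\psi n_\e/I_\e$, and let $R_\e=R+\e^2\Delta\psi/\psi$. Then
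\begin{equation}\label{q}
\e\dot I_\e=I_\e\,q,\qquad q=\langle R_\e(\cdot,I_\e)\rangle .
\end{equation}

\begin{lemma}\label{l:I}
$I_\e$ is bounded uniformly in $t\ge0$. On $[0,T]$ we have $I_\e\ge c$ and $\int_0^T|\dot I_\e|\le C$. Every limit point of $(I_\e)$ in $L^1_{\rm loc}$ solves \eqref{HJ}.
\end{lemma}

\begin{proof}
We have $q\le C-\kappa I_\e-K_1\langle|x|^2\rangle$. This bounds $I_\e$ from above, and gives $\langle|x|^2\rangle\le C(1+q_-)$. Differentiating $q$, we find
\[
\e\dot q=\e\dot I_\e\langle\p_IR\rangle+\big(\langle R_\e^2\rangle-\langle R_\e\rangle^2\big)+\e^2\langle\Delta R_\e+2\nabla\log\psi\cdot\nabla R_\e\rangle .
\]
Since $q$ and $\dot I_\e$ have the same sign, $\frac d{dt}(q_-)+\kappa(\dot I_\e)_-\le C\e(1+q_-)$. Hence
\begin{equation}\label{decr}
\kappa\int_s^T(\dot I_\e)_-\,dt\le2q_-(s)+C\e .
\end{equation}
Taking $s=0$ gives the $BV$ bound.

For small $t$, comparison gives $|u_\e-u^0|\le Ct(1+|x|^2)$. So on $[0,A\e]$, with $A$ fixed, $\psi n_\e/I_\e$ concentrates at $x_0$ and $q=R(x_0,I_\e)+o(1)$. Thus $I_\e(\e\tau)$ converges to a positive solution of $\dot P=PR(x_0,P)$, which tends to $\cI(x_0)>0$ as $\tau\to\infty$. Take $s=A\e$ in \eqref{decr}, with $A$ large. This gives $I_\e\ge c$, and shows that limit points $I$ are nondecreasing.

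Along a subsequence with $I_\e\to I$, Lemma \ref{l:visc} and \eqref{L1} give $u_\e\to u[I]$ locally uniformly. The bounds on $I_\e$ and \eqref{tail} force $\max_xu[I]=0$.
\end{proof}

\section{Error estimate to the order $\e|\log\e|$}

The function $I_\e$ is the fixed point of $J\mapsto M_\e[J]$. We show that approximate fixed points are close to it.

\begin{proposition}\label{p:stab}
Let $J$ be Lipschitz on $[0,T]$, with $c\le J\le C$ and $\int_0^T|\dot J|\le C$. Suppose that $\e|\log(M_\e[J]/J)|\le\eta$ on $[0,T]$, where $e^{-1/\e}\le\eta\le1$. Then, on $[0,T]$,
\[
\Big|\int_0^t(I_\e-J)\Big|\le C\eta,\qquad|u_\e-u_\e[J]|\le C\eta(1+|x|),\qquad\e\Big|\log\frac{I_\e}J\Big|\le C\eta .
\]
\end{proposition}

\begin{proof}
\textbf{(i) The equation for the difference.} Set
\[
\Lambda(t)=\int_0^t(I_\e-J),\qquad w=u_\e-u_\e[J],\qquad a(t,x)=-\int_0^1\p_IR\big(x,J+\theta(I_\e-J)\big)d\theta .
\]
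Then $\kappa\le a\le C$ and $\cL w=-a\dot\Lambda$, where $\cL=\p_t-\e\Delta-\nabla(u_\e+u_\e[J])\cdot\nabla$. Hence $\cL(w+a\Lambda)=\Lambda\,\cL a$. By \eqref{quad},
\[
|\cL a|\le C(1+|x|)\,b(t),\qquad b=1+|\dot I_\e|+|\dot J|,
\]
and $\int_0^Tb\le C$ by Lemma \ref{l:I}. Let $Z(t)=\int_0^t|\Lambda|\,b$. The drift grows at most linearly, so we may compare with $\pm Ce^{Ct}(1+|x|^2)^{1/2}Z(t)$. This gives
\begin{equation}\label{z}
|w+a\Lambda|\le C(1+|x|)Z(t).
\end{equation}

\textbf{(ii) The mass.} We have $n_\e=e^{w/\e}n_\e[J]$, and both $I_\e$ and $M_\e[J]$ are at least $ce^{-1/\e}$. By \eqref{tail} and the hypothesis,
\begin{equation}\label{mass}
\min_{B_L}w-2\eta\le\e\log(I_\e/J)\le\max_{B_L}w+2\eta .
\end{equation}
If $\Lambda>0$ and $\dot\Lambda\ge0$ at some time, the middle term is nonnegative, and \eqref{z} gives $\kappa\Lambda\le CZ+2\eta$. If $\Lambda<0$ and $\dot\Lambda\le0$, the left inequality gives the same bound on $\kappa|\Lambda|$.

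Unless $\Lambda$ vanishes on $[0,t]$, one of these cases occurs where $|\Lambda|$ reaches its maximum over $[0,t]$. As $Z$ is nondecreasing, we obtain $\kappa|\Lambda(t)|\le C\int_0^t|\Lambda|\,b+2\eta$. Gr\"onwall's lemma gives $|\Lambda|\le C\eta$. The other two bounds follow from \eqref{z} and \eqref{mass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate}]
A solution exists by Lemma \ref{l:I} and Helly's theorem. Let $(u,I)$ be any solution, and let $J(t)=\e^{-1}\int_t^{t+\e}I$. Then $\|J-I\|_{L^1(0,T)}\le C\e$. By Lemma \ref{l:visc} and \eqref{L1}, $|u_\e[J]-u|\le C\e|\log\e|$ on compact sets. Since $u$ is locally Lipschitz with maximum $0$, it follows that $\e^C\le M_\e[J]\le\e^{-C}$. Proposition \ref{p:stab} with $\eta=C\e|\log\e|$ gives \eqref{rate}, and hence uniqueness.

On an interval of length $\delta$ we have $\int|f|\le|\int f|+\delta\operatorname{osc}f$. Summing over such intervals with $f=I_\e-I$ gives $\|I_\e-I\|_{L^1}\le C\e|\log\e|/\delta+C\delta$, and we optimize in $\delta$. Optimality in \eqref{rate} is shown in Appendix \ref{s:ex}.
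\end{proof}

\section{The limit problem near the dominant trait}

Optimal paths for $u=u[I]$ are of the form $X(\cdot,y)$, where
\[
\dot X=-2\Pi,\qquad\dot\Pi=\nabla R(X,I),\qquad X(0,y)=y,\qquad\Pi(0,y)=\nabla u^0(y).
\]
The next lemma is classical for smooth $I$ (see \cite{CS}). We include the proof because $I$ may jump.

\begin{lemma}\label{l:reg}
A point $(t,x)$ lies in $\cO$ if and only if it is the end of a unique optimal path $X(\cdot,y)$ and $D_yX(t,y)$ is invertible. The set $\cO'$ of such pairs $(t,y)$ is open, and $(t,y)\in\cO'$ implies $[0,t]\times\{y\}\subset\cO'$. The map $(t,y)\mapsto(t,X(t,y))$ is a locally bi-Lipschitz bijection from $\cO'$ onto the open set $\cO$, and $\nabla u(t,X)=\Pi$ there.
\end{lemma}

\begin{proof}
Suppose $u(t,\cdot)$ is differentiable at $x$. Translating an optimal path shows that $\Pi(t,y)=\nabla u(t,x)$, so this path is unique. If $u(t,\cdot)$ is $C^2$ near $x$, then $y$ is a $C^1$ function of $x$, and $D_yX(t,y)$ is invertible.

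Conversely, suppose that the path is unique and $D_yX(t,y)$ is invertible. Limits of optimal paths are optimal, so the optimal paths to nearby points start near $y$. By the inverse function theorem they are unique, and their starting point is smooth in $x$ and Lipschitz in $t$. This proves the equivalence and the openness.

Let $(t,y)\in\cO'$ and $0<s<t$. The path is the only optimal one to $(s,X(s,y))$, since any other could be continued along it up to time $t$. Suppose that $D_yX(s,y)\xi=0$ with $\xi\ne0$. The field $D_yX(\cdot,y)\xi$, extended by $0$ on $[s,t]$, makes the second variation of the action vanish. The second variation is nonpositive, so this field maximizes it and solves the Jacobi equation on $[0,t]$. As it vanishes on $[s,t]$, it is zero, a contradiction.
\end{proof}

Consequently, all $x$-derivatives of $u$ are locally Lipschitz in $\cO$, and they have one more time derivative than $I$. From now on we assume (N).

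\begin{lemma}\label{l:jump}
Let $t_*<T^*$ and $I^\pm=I(t_*\pm)$. Let $x_1,\dots,x_p$ be the maximum points of $u(t_*,\cdot)$, ordered by increasing $\cI$. Then $I^+=\cI(x_p)$ and, if $t_*>0$, $I^-=\cI(x_1)$. For $t\neq t_*$ close to $t_*$, the maximum point $\bx(t)$ is unique. It tends to $x_1$ as $t\uparrow t_*$ and to $x_p$ as $t\downarrow t_*$, and $u\le-c|t-t_*|$ outside a small fixed ball around it.

Between consecutive jumps, and up to the endpoints, $I$, $\bx$ and $u|_\cO$ are smooth, and
\begin{equation}\label{cano}
I=\cI(\bx),\qquad\dot\bx=(-D^2u(t,\bx))^{-1}\nabla R(\bx,I).
\end{equation}
\end{lemma}

\begin{proof}
The maximum points are isolated, hence finite in number. Each continues into a Lipschitz curve $x_i(t)$ of nondegenerate local maxima. For $t$ near $t_*$ the global maxima lie on these curves. Since $\frac d{dt}u(t,x_i(t))=R(x_i(t),I(t))$ a.e.,
\[
u(t,x_i(t))=(t-t_*)\big(R(x_i,I^\pm)+o(1)\big)\qquad\text{as }t\to t_*\pm .
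\]
The constraint gives $\max_iR(x_i,I^+)=0$ and $\min_iR(x_i,I^-)=0$. As the values $\cI(x_i)$ are distinct, the first part follows.

Between jumps, $\bx$ is Lipschitz, hence so is $I=\cI(\bx)$. Differentiating $\nabla u(t,\bx)=0$ gives \eqref{cano}. The function $\bx$ is as regular in time as $\nabla u$, so the regularity bootstraps.
\end{proof}

This proves the first assertion of Theorem \ref{t:exp}.

\section{The full expansion of $I_\e$ and $u_\e$}

Let $f$ have a nondegenerate maximum $f(\xi)=0$, and let $W=\sum_{k\ge0}\e^kW_k(x)$ be a formal series. Laplace's method expands $r\e^{-d/2}\int\psi\,e^{f/\e+W}dx$, taken near $\xi$, as the formal series
\begin{equation}\label{Lap}
\cM_{f,\xi}[W]=c_{f,\xi}\,e^{W_0(\xi)}\Big(1+\sum_{k\ge1}\e^k\big(W_k(\xi)+G_k\big)\Big),\qquad c_{f,\xi}=\frac{r(2\pi)^{d/2}\psi(\xi)}{\sqrt{\det(-D^2f(\xi))}} .
\end{equation}
Here $G_k$ is a polynomial in the values and derivatives of $W_0,\dots,W_{k-1}$ at $\xi$, in which $W_0(\xi)$ does not appear. Its coefficients depend smoothly on the jets of $f$ and $\psi$ at $\xi$.

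\subsection{Equations satisfied by the outer terms}
An \emph{outer solution} on $[t_j,t_{j+1}]$ consists of formal series $V=\sum\e^kv_k(t,x)$ and $\mathsf I=\sum\e^kI_k(t)$, with $I_0=I$, and a constant series $\lambda=\exp\sum\e^k\lambda_k$. We require that $U=u+\e V$ satisfy
\begin{equation}\label{outer}
\p_tU=\e\Delta U+|\nabla U|^2+R(x,\mathsf I)\ \text{ in }\cO,\qquad\mathsf I(t)=\lambda\,\cM_{u(t,\cdot),\bx(t)}[V(t,\cdot)].
\end{equation}
After the last jump, if there is one, the interval is $[t_j,T^*)$. Our aim is to have $\lambda=1$.

\begin{lemma}\label{l:outer}
Given smooth data $V(t_j,\cdot)$ on $\cO(t_j)$, there is a unique smooth outer solution.
\end{lemma}

\begin{proof}
Take the order $k+1$ in the first equation, and the order $k$ in the logarithm of the second. We get
\begin{equation}\label{outerk}
\p_tv_k-2\nabla u\cdot\nabla v_k=\p_IR(x,I)I_{k+1}+f_k,\qquad v_k(t,\bx(t))=g_k(t)-\lambda_k .
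\end{equation}
The functions $f_k,g_k$ are determined by $u$, $v_0,\dots,v_{k-1}$ and $I_0,\dots,I_k$. For instance, $f_0=\Delta u$ and $g_0=\log(I/c_{u,\bx})$.

Backward characteristics stay in $\cO$, by Lemma \ref{l:reg}. So $I_{k+1}$ determines $v_k$. Let $\gamma^t$ be the characteristic ending at $(t,\bx(t))$. The second condition becomes
\[
\int_{t_j}^t\p_IR(\gamma^t(s),I(s))\,I_{k+1}(s)\,ds=F(t)-\lambda_k,
\]
with $F$ known and smooth. At $t=t_j$ this determines $\lambda_k$. Since $\p_IR\le-\kappa$, its derivative in $t$ is a Volterra equation of the second kind. This equation has a unique smooth solution $I_{k+1}$.
\end{proof}

\subsection{Equations satisfied by the layer terms}
Fix $t_*=t_j$, keep the notation of Lemma \ref{l:jump}, and let $u_*=u(t_*,\cdot)$. We set $t=t_*+\e\tau$ and look for $u_\e\approx u_*+\e W$ and $I_\e\approx P$. An \emph{inner solution} is a pair of series $W=\sum\e^kW_k(\tau,x)$ and $P=\sum\e^kP_k(\tau)$ such that, for $x\in\cO(t_*)$,
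\begin{equation}\label{inner}
\p_\tau W=|\nabla u_*+\e\nabla W|^2+\e\Delta u_*+\e^2\Delta W+R(x,P),\qquad P=\sum_{i=1}^p\cM_{u_*,x_i}[W].
\end{equation}
Call a smooth function $f(\tau,x)$ \emph{tame} if there are polynomials $f^\pm$ in $\tau$, with coefficients smooth in $x$, such that $f-f^\pm$ and all its derivatives decay exponentially as $\tau\to\pm\infty$, locally uniformly in $x$. Tameness is preserved by sums, products, differentiation, and integration in $\tau$.

The \emph{re-expansion} of an outer solution at $t_*$ is the Taylor expansion in $\e$ of $(U(t_*+\e\tau,\cdot)-u_*)/\e$ and $\mathsf I(t_*+\e\tau)$. Its coefficients are polynomials in $\tau$, and it solves the first equation of \eqref{inner}. It also satisfies $P=\lambda\cM_{u_*,x_i}[W]$, with $i=1$ on the left of $t_*$ and $i=p$ on the right. Indeed, for fixed $\tau$, the two Laplace series expand the same integral.

\begin{lemma}\label{l:inner}
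Let $j\ge1$, and let an outer solution with $\lambda=1$ be given on the left of $t_j$. There is a tame inner solution such that $(W^-,P^-)$ is the re-expansion of this outer solution. Moreover $(W^+,P^+)$ is the re-expansion of an outer solution with $\lambda=1$ on the right of $t_j$. For $j=0$ the same holds on $\tau\ge0$, with the condition at $-\infty$ replaced by $W(0,\cdot)=0$.
\end{lemma}

\begin{proof}
We treat $j\ge1$. For $j=0$ we have $p=1$, and the equations below are solved forward from $\tau=0$.

\textbf{(i) The order $0$.} We have $\p_\tau W_0=|\nabla u_*|^2+R(x,P_0)$. The quantities $m_i=c_{u_*,x_i}e^{W_0(\tau,x_i)}$ must solve
\begin{equation}\label{LV}
\dot m_i=m_iR(x_i,P_0),\qquad P_0=m_1+\dots+m_p .
\end{equation}
Write $c_{u_*,x_i}e^{W_0^-(\tau,x_i)}=\alpha_ie^{\sigma_i\tau}$, with $\sigma_i=R(x_i,I^-)$. Then $\alpha_1=I^-$, $\sigma_1=0$ and $\sigma:=\min_{i\ge2}\sigma_i>0$. With $m_i=\alpha_ie^{\sigma_i\tau+z_i}$, the system becomes
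\[
\dot z=A^-z+O(|z|^2+e^{\sigma\tau}),\qquad(A^-z)_i=I^-\p_IR(x_i,I^-)z_1 .
\]
The remainder has Lipschitz constant $O(|z|+e^{\sigma\tau})$ in $z$. The matrix $A^-$ has rank one and negative trace, so $e^{sA^-}$ is bounded for $s\ge0$. Duhamel's formula from $-\infty$ is therefore a contraction on $\{|z|\le e^{\sigma\tau/2}\}$ for $\tau\le-\tau_0$, if $\tau_0$ is large.

The resulting solution is global, since $\dot P_0<0$ when $P_0>I^+$. We also have
\[
\ddot P_0=\dot P_0\sum_im_i\p_IR(x_i,P_0)+\sum_im_iR(x_i,P_0)^2 .
\]
So $\dot P_0$ changes sign at most once, and $P_0$ has a limit at $+\infty$. A limit below $I^+$ would give $m_p\to\infty$. A limit above $I^+$ would give $m_i\to0$ for all $i$. Both are impossible, so $P_0\to I^+$.

It follows that $m_i$ decays exponentially for $i<p$. Hence $\dot P_0=P_0R(x_p,P_0)+O(e^{-c\tau})$, and $P_0\to I^+$ exponentially. Thus the $m_i$ and $P_0$ are tame, and so is
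\[
W_0=W_0^-+\int_{-\infty}^\tau\big(R(x,P_0)-R(x,I^-)\big)d\tau' .
\]

\textbf{(ii) The order $k\ge1$.} The equations are
\begin{equation}\label{innerk}
\p_\tau W_k=\p_IR(x,P_0)P_k+F_k,\qquad P_k=\sum_im_i\big(W_k(\tau,x_i)+G_{k,i}\big),
\end{equation}
where $F_k$ and $G_{k,i}$ are known and tame. So $Y=(W_k(\tau,x_i))_i$ solves $\dot Y=A(\tau)Y+S(\tau)$, with $S$ tame and $A_{ii'}=\p_IR(x_i,P_0)m_{i'}$. The matrix $A(\tau)$ converges exponentially to matrices $A^\pm$ of rank one and negative trace. Hence its forward propagator is bounded.

The re-expansion $(W_k^-,P_k^-)$ solves \eqref{innerk} with all coefficients replaced by their polynomial parts at $-\infty$. So $Y-Y^-$ must solve a linear system with matrix $A(\tau)$ and a source that decays exponentially at $-\infty$. We define it by integrating from $-\infty$.

At $+\infty$, $Y$ grows at most polynomially, so $\dot Y-A^+Y$ is tame. The matrix $A^+$ is diagonalizable with nonpositive eigenvalues, so $Y$ is tame. Then \eqref{innerk} gives $P_k$, and gives $W_k-W_k^-$ by integration from $-\infty$.

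\textbf{(iii) The matching.} Taking polynomial parts at $+\infty$, we see that $(W^+,P^+)$ solves the first equation of \eqref{inner}, with $P^+=\cM_{u_*,x_p}[W^+]$. Consider the outer solution with data $V(t_*,\cdot)=W^+(0,\cdot)$. Its re-expansion agrees with $(W^+,P^+)$ at order $0$, and $\lambda_0=0$.

Suppose that they agree below order $k$, and that $\lambda_0=\dots=\lambda_{k-1}=0$. The differences at order $k$ satisfy
\[
\p_\tau\delta W=\p_IR(x,I^+)\,\delta P,\qquad\delta P=I^+\big(\delta W(\tau,x_p)+\lambda_k\big),\qquad\delta W(0,\cdot)=0 .
\]
So $\frac d{d\tau}\delta P=I^+\p_IR(x_p,I^+)\,\delta P$. Since $\delta P$ is a polynomial, it vanishes. Then $\delta W=0$ and $\lambda_k=0$.
\end{proof}

\subsection{An approximate solution}
Lemma \ref{l:inner}, applied at $t_0,t_1,\dots$ in turn, defines all the $I_k$ and $v_k$. The layer terms at $t_j$ are
\[
\hat I_{k,j}=P_k-P_k^\pm,\qquad\hat v_{k,j}=W_k-W_k^\pm\qquad\text{for }\pm\tau>0 .
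\]
Fix $T<T^*$; we may assume that it is not a jump time. Below, $K\subset\cO$ is any compact neighborhood of $\{u=0\}$ in $[0,T]\times\R^d$.

\begin{lemma}\label{l:app}
There are Lipschitz functions $J(t)$ and $\tU(t,x)$, depending on $\e$, such that $J$ and $(\tU-u)/\e$ have layered expansions with these coefficients. They satisfy $\tU(0,\cdot)=u^0$, $J\ge c$, $\int_0^T|\dot J|\le C$ and $\|J-I\|_{L^1(0,T)}\le C\e$. Moreover,
\begin{gather}
\cR:=\p_t\tU-\e\Delta\tU-|\nabla\tU|^2-R(x,J)=O(\e^\infty)\quad\text{on $K$, with all $x$-derivatives},\label{res1}\\
r\e^{-d/2}\int_{K(t)}\psi\,e^{\tU/\e}dx=J(t)+O(\e^\infty).\label{res2}
\end{gather}
\end{lemma}

\begin{proof}
Form the sums \eqref{layered} up to order $N$, and cut off the layer terms smoothly at $|t-t_j|\sim\sqrt\e$. The sums are continuous at $t_j$, since $I_k(t_j\pm)=P_k^\pm(0)$ and $v_k(t_j\pm,\cdot)=W_k^\pm(0,\cdot)$. The bounds on $J$ hold because each $P_0$ is tame and bounded away from $0$. We estimate the errors in two zones.

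\textbf{(i) Away from the $t_j$.} If $|t-t_j|\ge\e\ell$ for all $j$, the layer terms are $O(\e^\infty)$. So \eqref{outer} makes the residual $O(\e^{N+1})$. In the integral, the region outside a small ball around $\bx(t)$ contributes $O(\e^{-d/2}e^{-c\ell})=O(\e^\infty)$, by Lemma \ref{l:jump}. On that ball Laplace's method applies uniformly in $t$, and \eqref{outer} gives an error $O(\e^{N+1})$.

\textbf{(ii) Near $t_j$.} If $|t-t_j|\le\e\ell$, Taylor's formula shows that the sums for $J$ and $(\tU-u_*)/\e$ equal the truncations of $P$ and $W$, up to $O(\e^{N+1}\ell^C)$. This also holds after differentiation in $\tau$ and $x$. Here $W_0=O(\ell)$, and the other coefficients are $O(\ell^C)$. So \eqref{inner} makes the residual $O(\e^{N+1}\ell^C)$.

The integral may be restricted to the balls $|x-x_i|\le\e^{1/3}$, since $\exp(C\ell-c\e^{-1/3})=O(\e^\infty)$. On these balls the truncation of $W$ equals $W_0(\tau,x_i)+o(1)$. The remainder in \eqref{Lap} is thus $O(m_i\e^{N+1}\ell^C)$, and the $m_i$ are bounded.

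Finally, as in Borel's lemma, we let $N=N(\e)$ tend to infinity slowly enough. A diagonal choice covers all $T$, all $K$ and all derivatives.
\end{proof}

\subsection{Proof of Theorem \ref{t:exp} on bounded intervals}\label{s:finite}
For any multiplier $J'$, the ratio $h=e^{(u_\e[J']-\tU)/\e}$ solves
\begin{equation}\label{h}
\cL h=Sh,\qquad\cL=\p_t-\e\Delta-2\nabla\tU\cdot\nabla,\qquad S=\frac{R(x,J')-R(x,J)-\cR}\e .
\end{equation}

\textbf{(i) We show that $u_\e[J]=\tU+O(\e^\infty)$ on $K$.} Let $K'\subset\cO'$ be the union of the segments $[0,t]\times\{y\}$, for $(t,y)$ in the preimage of $K$. This set is compact. For small $\delta$, let
\[
\theta=\min\big(1,\delta^{-1}\operatorname{dist}((t,y),K')\big),
\]
which is nondecreasing in $t$. Transport $\theta$ to $\cO$ by Lemma \ref{l:reg}, and extend it by $1$. We obtain a Lipschitz function on $[0,T]\times\R^d$ that vanishes on $K$ and equals $1$ outside a compact subset of $\cO$. It satisfies $\p_t\theta-2\nabla u\cdot\nabla\theta\ge0$ a.e.

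Let $\phi=\max(u+\sqrt\e\,\theta,\,K_0t-A)$, with $A$ so large that $\phi=u$ on $K$. Then
\[
\p_t\phi-|\nabla\phi|^2-R(x,J)\ge-C\e-C|J-I|\qquad\text{a.e.}
\]
So Lemma \ref{l:agmon} applies, with $\int_0^T\omega\le C$.

Let $\chi$ be a smooth cutoff supported in $\cO$ and equal to $1$ near the closure of $\{\theta<1\}$. Take $n=e^{u_\e[J]/\e}-\chi e^{\tU/\e}$. Its source consists of $-\chi\cR e^{\tU/\e}$ and of terms supported where $\theta=1$. Since $\tU=u+O(\e)$, we get
\[
\|fe^{-\phi/\e}\|_{L^2}\le O(\e^\infty)+Ce^{-1/\sqrt\e}.
\]
The initial datum $(1-\chi)e^{u^0/\e}$ is also supported where $\theta=1$, so its weighted norm is $O(\e^\infty)$. Hence $h-1=O(\e^\infty)$ in $L^2(K)$, for $J'=J$.

After rescaling $t$ and $x$ by $\e$, equation \eqref{h} has bounded coefficients that are smooth in $x$. Moreover $S=O(\e^\infty)$, and $h=1$ at $t=0$. Interior parabolic estimates lose only powers of $\e$. Since $K$ is arbitrary, $h-1=O(\e^\infty)$ uniformly on $K$, with all $x$-derivatives.

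\textbf{(ii) We return to the nonlinear problem.} Outside $K$ we have $u\le-c$. So $u_\e[J]\le-c(1+|x|^2)$ there, by Lemma \ref{l:visc}, \eqref{L1} and \eqref{quad}. The same holds for $u_\e$, by Theorem \ref{t:rate}. With (i) and \eqref{res2}, this gives $M_\e[J]=J+O(\e^\infty)$. Proposition \ref{p:stab} then yields
\begin{equation}\label{close}
I_\e=J+O(\e^\infty),\qquad u_\e=\tU+O(\e^\infty)\ \text{ on }K.
\end{equation}
Interior estimates for \eqref{h} with $J'=I_\e$ extend this to the $x$-derivatives. This proves the expansions of $I_\e$ and $u_\e$.

\textbf{(iii) The moments and the maximum point.} Replace $\psi$ by $\varphi$ in the two zones of the proof of Lemma \ref{l:app}. We obtain outer and inner series for $\int\varphi\,n_\e$. The inner coefficients are sums of products of the $m_i$ with tame functions, so they are tame. Their polynomial parts are the re-expansions of the outer series, as for $\psi$. This gives \eqref{layered} with an error $O(\e^{N+1}\ell^C)$. Going one order further removes the factor $\ell^C$.

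At the times considered in (iii), $u\le-c\e\ell$ outside a small ball around $\bx(t)$, whereas $u_\e-u=O(\e)$ in $C^2$ on $K$. So $x_\e$ is unique, lies in that ball, and satisfies $\nabla\tU(t,x_\e)=O(\e^\infty)$. The implicit function theorem gives its outer series and its inner series at $t=0$. They match in the same way. \qed

\section{The expansion for large times}\label{s:large}
We now assume (U) and $T^*=\infty$. By \eqref{cano}, $I\le I_M$. If $\lim I<I_M$, then $u(t,0)\ge u^0(0)+\int_0^tR(0,I)$ would tend to $+\infty$. So $I\to I_M$.

The maximum points of $u(t,\cdot)$ satisfy $R(x,I(t-))\ge0$, so they tend to $0$. By (U) there is only one for large $t$, and the jumps are finite in number. By \eqref{cano}, $\nabla R(\bx,I)\to0$ and $\dot\bx\to0$. Also $\nabla u(t,0)\to0$, since $D^2u\ge-C$ by Lemma \ref{l:bounds}.

Choose $I_*<I_M$ and $c_1>0$ such that $R(x,I_*)\le-c_1|x|^2$ for $|x|\ge\rho/2$. Increase $T_0$ so that it exceeds all jump times and, for $t\ge T_0$,
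\[
I>I_*,\qquad|\bx|\le\rho/4,\qquad x\cdot\nabla u<0\ \text{ on }\p B_\rho .
\]
Let $Q=[T_0,\infty)\times\overline B_\rho$.

\subsection{Bounds on the coefficients}
\begin{lemma}
The functions $u,\bx,I_k,v_k$ are bounded on $Q$, with all their derivatives.
\end{lemma}

\begin{proof}
Backward characteristics stay in $Q$ until time $T_0$. Along them, $D^mu$ for $m\ge3$ and $D^mv_k$ for $m\ge1$ solve linear differential equations. The homogeneous part is the action of $2D^2u\le-2c_0$ on each index, so these equations are damped. Their sources involve the unknown only through derivatives of lower order.

Since $D^2u$ is bounded, all $x$-derivatives of $u$ are bounded, by induction. The time derivatives of $u$, $\bx$ and $I$ are then bounded in turn, by \eqref{HJ} and \eqref{cano}.

Suppose that $f_k$ and $g_k$ are bounded with all derivatives. For $T_0\le T'\le t$, the damped equation for $\nabla v_k$ gives
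\[
\sup_{[T',t]\times B_\rho}|\nabla v_k|\le C(T')+C\sup_{[T',t]}|I_{k+1}|,
\]
with $C$ independent of $T'$. Differentiating the second equation in \eqref{outerk} gives
\begin{equation}\label{Ik}
\p_IR(\bx,I)\,I_{k+1}=\dot g_k-f_k(t,\bx)-\dot\bx\cdot\nabla v_k(t,\bx).
\end{equation}
Since $\dot\bx\to0$, these two relations bound $I_{k+1}$ and $\nabla v_k$ when $T'$ is large. Then $v_k$ is bounded because $v_k(t,\bx)=g_k$, and its higher $x$-derivatives are bounded by damping. The time derivatives follow in turn from \eqref{outerk} and \eqref{Ik}.
\end{proof}

We may therefore choose $N(\e)$ in Lemma \ref{l:app} so that, uniformly for $t\ge T_0$, the expansions of $J$ and $\tU$ and the bound \eqref{res1} hold on $Q$, and
\[
\tM(t):=r\e^{-d/2}\int_{B_\rho}\psi\,e^{\tU/\e}dx=J(t)+O(\e^\infty).
\]
In particular $D^2\tU\le-c_0/2$ on $Q$. The maximum point $\tx(t)$ of $\tU(t,\cdot)$ in $B_\rho$ is $\bx(t)+O(\e)$.

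\subsection{End of the proof of Theorem \ref{t:exp}}
\textbf{(i) A bound outside the ball.} For $t\ge\e$, comparison with the heat equation gives $n_\e(t)\le e^{K_0}e^{\e^2\Delta}n_\e(t-\e)\le C\e^{-d}$. So $u_\e\le C\e|\log\e|$. We claim that, for some $\delta_0>0$ and as long as $I_\e\ge I_*$,
\begin{equation}\label{ext}
u_\e\le C\e|\log\e|-\delta_0\big(|x|^2-\rho^2/4\big)\qquad\text{for }|x|\ge\rho/2,\ t\ge T_0 .
\end{equation}
For small $\delta_0$ this holds at $t=T_0$, by Theorem \ref{t:rate} and \eqref{quad}. It holds on $|x|=\rho/2$, and the right side is a supersolution if $4\delta_0^2\le c_1$. This proves the claim.

\textbf{(ii) The continuity argument.} Let $\delta=\delta_0\rho^2/2$ and $E=e^{-(\delta+\tU)/\e}$. With $\cL$ as in \eqref{h},
\[
\cL E=-\e^{-1}\big(R(x,J)+\cR\big)E .
\]
The points of $B_\rho$ where $u\le-\delta/2$ lie at a distance at least $c\sqrt\delta$ from $\bx$. So, if $T_1>T_0$ is large, $R(x,J)\le-c$ at these points for $t\ge T_1$. At the other points $E=O(\e^\infty)$. Hence
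\begin{equation}\label{LE}
\cL E\ge-O(\e^\infty)\qquad\text{on }[T_1,\infty)\times\overline B_\rho .
\end{equation}
Increasing $T_1$, we can make $\mu=\sup_{t\ge T_1}|\nabla R(\bx,I)|$ as small as we wish.

Let $h=e^{(u_\e-\tU)/\e}$. Fix $N\ge2$, and set $\Gamma=A\e^{N-1}+E$. The constant $A$, and then $T_1$, will be chosen independently of $N$. Consider the inequalities
\begin{equation}\label{boot}
|I_\e-J|\le\e^N,\qquad|\nabla h|\le\Gamma\ \text{ on }\overline B_\rho .
\end{equation}
They are strict at $t=T_1$, by Section \ref{s:finite}. Suppose that they hold on $[T_1,t^*]$. We show that they are strict at $t^*$, so that they hold for all $t\ge T_1$.

Note that \eqref{ext} holds up to time $t^*$. Since $\tU$ is concave, $E$ increases along rays from $\tx$. So
\begin{equation}\label{osc}
|h(t,x)-h(t,\tx)|\le|x-\tx|\,\Gamma(t,x).
\end{equation}
Let $\nu$ be the probability measure on $B_\rho$ with density proportional to $\psi e^{\tU/\e}$. Then $\nu(E)=O(\e^\infty)$ and $\nu(|x-\tx|^m)\le C_m\e^{m/2}$. By \eqref{ext}, $I_\e=\tM\nu(h)+O(\e^\infty)$. With \eqref{boot} and \eqref{osc}, this gives
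\begin{equation}\label{h1}
h(t,\tx)=1+O(\e^{N-1}),\qquad h\le2+2\rho\,\Gamma .
\end{equation}

\textbf{(iii) The gradient bound is strict.} Apply \eqref{ext} and the interior gradient estimate at scale $\e$ to $e^{u_\e/\e}$. On $\p B_\rho$ we get
\[
|\nabla h|\le C\e^{-1}\exp\Big(\frac{-\frac34\delta_0\rho^2+o(1)-\tU}\e\Big)<E .
\]
Suppose that $\nabla h=\Gamma e$ at an interior point at time $t^*$, with $|e|=1$. Then $\p_eh-\Gamma$ has a maximum there, so $\cL(\p_eh)\ge\cL E$. In \eqref{h} we have $|S|+|\nabla S|\le C\e^{N-1}$. Using \eqref{h1}, we find at this point
\[
\cL(\p_eh)=2\Gamma\,e\cdot D^2\tU e+S\Gamma+h\,\p_eS\le-\frac{c_0}2\Gamma+C_1\e^{N-1},
\]
with $C_1$ independent of $A$, $T_1$ and $N$. For $A=4C_1/c_0$ the right side is at most $-C_1\e^{N-1}$. This contradicts \eqref{LE}.

\textbf{(iv) The bound on $I_\e$ is strict.} Let $f=R_\e(\cdot,J)$. Integration by parts gives $\e\frac d{dt}\log\tM=\nu(f)+O(\e^\infty)$. Comparing with \eqref{q} and using \eqref{ext}, we obtain
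\[
\e\frac d{dt}\log\frac{I_\e}\tM=-a(t)(I_\e-\tM)+\frac{\nu(fh)-\nu(f)\nu(h)}{\nu(h)}+O(\e^\infty),\qquad a(t)\ge\kappa .
\]
We have $|f-f(\tx)|\le(\mu+C\e)|x-\tx|+C|x-\tx|^2$. By \eqref{osc} and the Cauchy--Schwarz inequality, the covariance is at most
\[
C(\mu+\sqrt\e)\sqrt\e\cdot A\e^{N-1}\sqrt\e+O(\e^\infty).
\]
Since $I_\e-\tM=O(\e^\infty)$ at time $T_1$, it follows that $|I_\e-J|\le CA(\mu+\sqrt\e)\e^N$ on $[T_1,t^*]$. Here $C$ is independent of $T_1$ and $N$. We choose $T_1$ so that $CA\mu\le1/2$, and the bound is strict.

\textbf{(v) Conclusion.} As $N$ is arbitrary, $I_\e=J+O(\e^\infty)$ on $[T_1,\infty)$. Choose $\rho'<\rho/2$ such that $u\ge-\delta/2$ on $B_{2\rho'}$ and $\bx\in B_{\rho'/2}$ for $t\ge T_1$, increasing $T_1$ if needed. By \eqref{osc} and \eqref{h1}, $h=1+O(\e^\infty)$ on $B_{2\rho'}$. Interior estimates give the same for the $x$-derivatives on $B_{\rho'}$.

Outside $B_{\rho'}$ we have $u_\e\le-c(1+|x|^2)$, by \eqref{h1} and \eqref{ext}. The expansions of the moments and of $x_\e$ now follow as in Section \ref{s:finite}, uniformly in time. \qed

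\appendix
\section{The concave case -- Proof of Corollary \ref{c:conc}}\label{s:conc}
By Lemma \ref{l:bounds}, $-C\le D^2u_\e\le-c$ for all $t$. For $m\ge3$, differentiate \eqref{ue} $m$ times. The zeroth-order term in the equation for $D^mu_\e$ is the action of $2D^2u_\e$ on each index, so the equation is damped. All the functions involved grow at most polynomially. The maximum principle and induction on $m$ thus give $|D^mu_\e|\le C_m$ for all $t$. The limit $u$ inherits these bounds. This gives (N), (U), the absence of jumps, and $\cO=[0,\infty)\times\R^d$.

The same argument applies to $\p_tw=\e\Delta w+\nabla g\cdot\nabla w+f$ with $w(0,\cdot)=0$ and $\e\ge0$, provided $D^2g\le-c$ and $D^2g$ is bounded in $C_b^\infty$. It gives
\begin{equation}\label{damp}
\|D^mw(t)\|_\infty\le C_m\int_0^te^{-c(t-s)/2}\sum_{l=1}^m\|D^lf(s)\|_\infty\,ds,\qquad\|w(t)\|_\infty\le\int_0^t\|f(s)\|_\infty\,ds .
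\end{equation}
Suppose that $I_\e(0)\to\cI(x_0)$. Then $P_0$ is constant and $v_0(0,\cdot)=0$. By Theorem \ref{t:exp}, $I_1$ is bounded and $I_\e=I+\e I_1+O(\e^2+\e e^{-ct/\e})$ on $[0,\infty)$. By \eqref{outerk} and \eqref{damp}, $\nabla v_0$ is bounded in $C_b^\infty$ uniformly in time.

The function $w=u_\e-u-\e v_0$ solves the above equation, with $g=u_\e+u+\e v_0$ and
\[
f=\e^2(\Delta v_0+|\nabla v_0|^2)+R(x,I_\e)-R(x,I)-\e\,\p_IR(x,I)I_1 .
\]
This source is $O(\e^2+\e e^{-ct/\e})$ with all its $x$-derivatives. We conclude by \eqref{damp}. \qed

\section{Examples}\label{s:ex}
Let $R=1-|x|^2-I$, and take $\psi=1$ in (i)--(iii). Set $s=\tanh2t$ and $f_s(y)=u^0(y)-s|y|^2/2$. Solving \eqref{var} and using Mehler's formula, we find $\int_0^tI=t+\max f_s$ and
\begin{gather}
u(t,x)=\max_y\Big\{f_s(y)-\frac1{2s}\Big|x-\frac y{\cosh2t}\Big|^2\Big\}-\max f_s,\label{exu}\\
I_\e(t)\exp\Big(\frac1\e\int_0^t(I_\e-I)\Big)=\frac r{(\e\cosh2t)^{d/2}}\int e^{(f_s-\max f_s)/\e}\,dy .\label{exI}
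\end{gather}
By \eqref{exu}, (N) holds if the maximum points of each $f_s$ are nondegenerate and have distinct norms. Condition (U) holds if $f_1$ has a unique maximum point and it is nondegenerate.

In (i) and (ii) we take $u^0=-\frac12(1-\chi)|y-x_0|^2+\chi g$, where $|x_0|=\frac12$. Here $0\le\chi\le1$ is smooth, supported in $B_{1/8}$, and equal to $1$ near $0$.

\medskip\noindent\textbf{(i) A jump.} Let $g=-\frac1{32}-|y|^2$. The only possible maximum points of $f_s$ are $x_0/(1+s)$ and $0$, with values $-\frac s{8(1+s)}$ and $-\frac1{32}$. Both are nondegenerate. So (N) and (U) hold, and there is exactly one jump, at $s=\frac13$.

\medskip\noindent\textbf{(ii) Optimality of \eqref{rate}.} Let $g=-\frac1{32}+\frac16|y|^2$. Then (A3) holds, and $f_{1/3}$ attains its maximum on a whole ball. At the corresponding time, \eqref{exI} and $I_\e\le C$ give
\[
\int_0^t(I_\e-I)\ge\frac d2\,\e|\log\e|-C\e .
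\]
At that time $u$ vanishes on a ball. Since $I_\e\le C$, we have $u_\e\le-\frac d2\e|\log\e|+C\e$ at some point of this ball. This completes the proof of Theorem \ref{t:rate}. It also shows that the first half of (N) is needed, since a layered expansion would give $\int_0^t(I_\e-I)=O(\e)$.

\medskip\noindent\textbf{(iii) The second half of (N) is needed.} Let $d=1$. Choose $u^0$ so that, at some time $t_*$, $f_s$ has exactly two maximum points $\pm y_0$, both nondegenerate, with different second derivatives. The two local maximum values then differ by $(a+o(1))(t-t_*)^2$, with $a>0$, and $I$ is smooth near $t_*$.

At $t=t_*+\tau\sqrt\e$, Laplace's method shows that the right side of \eqref{exI} is $c_1+c_2e^{-a\tau^2}+o(1)$, with $c_1,c_2>0$. If $I_\e-I$ were $o(\sqrt\e)$ for $1\le\tau\le2$, the left side would vary only by a factor $1+o(1)$ on this interval. So the error there is at least of order $\sqrt\e$, and no layered expansion holds.

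\medskip\noindent\textbf{(iv) The initial layer is present under the assumptions of \cite{GMR}.} Let $d=1$, $u^0=-\frac12(x-\frac12)^2$ and $r\sqrt{2\pi}=\frac34$. Let $\psi=1-2(x-\frac12)$ near $\frac12$. Then $I_\e(0)=\frac34+O(\e^\infty)$ and $\langle R\rangle=\e+O(\e^\infty)>0$ at $t=0$. So the assumptions of Theorem \ref{t:GMR} hold.

In \eqref{innerk} we have $P_0=\frac34$, $\p_\tau W_1(\tau,\frac12)=-1-P_1$ and $G_{1,1}=\frac12\tau^2+2\tau$. Hence $\dot P_1=\frac34(1+\tau-P_1)$ and $P_1(0)=0$. Since $\dot I(0)=1$, we obtain
\[
\lim_{\e\to0}\frac{I_\e(\e\tau)-I(\e\tau)}\e=P_1(\tau)-\tau=\frac13\big(e^{-3\tau/4}-1\big).
\]
This limit depends on $\tau$. So $I_\e=I+\e I_1+O(\e^2)$ cannot hold up to $t=0$ with $I_1$ continuous.

\end{document}
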